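\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\para}[1]{\medskip\noindent\refstepcounter{thm}\textbf{\thethm. #1.}\ }

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\nil}{nil}
\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}\newcommand{\fM}{\mathfrak M}
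\newcommand{\bZ}{\mathbb Z}\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\wh}{\widehat}\newcommand{\ul}{\underline}
\newcommand{\Lt}{\otimes^{\mathbb L}}
\newcommand{\cLt}{\mathbin{\widehat{\otimes}}^{\mathbb L}}

\begin{document}

\title{Purity for flat cohomology beyond complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the purity theorem of \v{C}esnavi\v{c}ius and Scholze from complete intersections to general Noetherian local rings $(R,\fm)$. For a commutative, finite, flat $R$-group $G$, we show that $H^i_\fm(R,G)$ vanishes below both the depth and the virtual dimension of $R$ if the residue characteristic is zero or exceeds the number of equations of $R$. Equations that form a regular sequence modulo the others need not be counted. In every residue characteristic we give a bound in terms of the first Koszul homology of the equations, which applies to rings in the linkage class of a complete intersection. The proofs use divided powers on nil ideals and a Brian\c{c}on--Skoda filtration of perfectoid rings. Some further hypothesis is needed: in each positive characteristic there are rings of arbitrarily large depth and virtual dimension with $H^2_\fm(R,\mu_p)\neq0$.
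\end{abstract}

\maketitle
\tableofcontents

\section{Purity for flat cohomology of singular local rings}

\subsection{Vanishing theorems}

The vanishing of cohomology with supports in a closed point says that torsors, gerbes, and their higher analogues extend across that point. For coefficients in a commutative, finite, flat group $G$ over a Noetherian local ring $(R,\fm)$, the basic result is that of \v{C}esnavi\v{c}ius and Scholze \cite[Theorem~1.1.1]{CS24}: if $R$ is a complete intersection, then $H^i_\fm(R,G)=0$ for $i<\dim(R)$. Our goal is to remove the complete intersection hypothesis.

Two invariants then compete to replace the dimension. One is the depth, which controls the case $G=\alpha_p$. The other is the \emph{virtual dimension}
\[
\vdim(R):=\dim(S)-(\text{minimal number of generators of }I),\qquad \wh R\cong S/I\ \text{ with $S$ regular local},
\]
which controls the case of \'etale $G$ \cite[Theorem~6.2.4]{CS24}. Both equal $\dim(R)$ for complete intersections, and neither suffices by itself \cite[Remarks~6.2.6 and~7.2.2]{CS24}. The natural guess is therefore
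\begin{equation}\label{star}\tag{$\star$}
H^i_\fm(R,G)=0\quad\text{for}\quad i<\min(\depth(R),\vdim(R)).
\end{equation}
Our main result confirms it outside an explicit range of small residue characteristics.

\begin{thm}[Theorems \ref{thm:spread} and \ref{thm:defect}]\label{main}
Let $(R,\fm)$ be a Noetherian local ring of residue characteristic $p\ge0$ and let $G$ be a commutative, finite, flat $R$-group. Write
\[
\wh R\cong S/(f_1,\dots,f_n,g_1,\dots,g_c),
\]
where $S$ is a complete regular local ring and $g_1,\dots,g_c$ is an $S/(f_1,\dots,f_n)$-regular sequence.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $p=0$ or $p>n$, then $H^i_\fm(R,G)=0$ for $i<\min(\depth(R),\vdim(R))$.
\item If $p>\dim(R)-\vdim(R)$, then $H^i_\fm(R,G)=0$ for $i<\min(\depth(R),\vdim(R)-1)$.
\end{enumerate}
\end{thm}

The case $n=0$ of (a) is the theorem of \v{C}esnavi\v{c}ius and Scholze recalled above. The case $c=0$ shows that \eqref{star} holds for every $R$ of embedding dimension at most $p$. In fact, we prove (a) with the number of the $f_j$ replaced, in both the hypothesis and the conclusion, by the number of generators of any reduction of the ideal $(f_1,\dots,f_n)$.

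For small $p$, the depth of one more module is enough to obtain a bound.

\begin{thm}[Theorem \ref{thm:koszul}]\label{main-koszul}
Let $(R,\fm)$ be a Noetherian local ring of residue characteristic $p>0$, and write $\wh R\cong S/(f_1,\dots,f_n)$ with $S$ complete regular local and the $f_j$ minimal generators. Suppose that either $pS=0$ or $R$ is $p$-torsion free, and let $H_1$ be the first Koszul homology of $f_1,\dots,f_n$ on $S/pS$. For every commutative, finite, flat $R$-group $G$,
\[
H^i_\fm(R,G)=0\quad\text{for}\quad i<\min\big(\vdim(R),\ \depth(R/pR),\ \depth(H_1)-1\big).
\]
If $pS=0$ and $G$ is of $p$-power order, then the term $\vdim(R)$ may be omitted.
\end{thm}

Among the rings in this theorem, consider those in the linkage class of a complete intersection, for instance, the Cohen--Macaulay quotients of $S$ of codimension $2$ and the Gorenstein ones of codimension $3$. For them we get \eqref{star} for all $p$, apart from one degree for almost complete intersections of mixed characteristic (Corollary~\ref{cor:licci}). Neither Theorem~\ref{main}~(a) nor Theorem~\ref{main-koszul} remains true with its range enlarged by one (Remark~\ref{rem:sharp}).

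With no hypothesis on $p$ or on Koszul homology, \eqref{star} is false. If $\depth(R)\ge2$, then $H^i_\fm(R,G)$ vanishes for $i\le 1$ by Hartogs' principle. No lower bound on the depth and the virtual dimension gives more than this.

\begin{thm}[Theorem \ref{thm:example}]\label{main-example}
For every prime $p$ and integer $e$, there is a local $\bF_p$-algebra $(R,\fm)$, essentially of finite type, with $\depth(R)\ge e$ and $\vdim(R)\ge e$ such that $H^2_\fm(R,\mu_p)\ne0$.
\end{thm}

Two questions remain. We do not know whether the degree $\vdim(R)-1$ must be excluded in Theorem~\ref{main}~(b), nor whether \eqref{star} can fail for a Cohen--Macaulay ring.

For complete intersections, the work \cite{CS24} was preceded by results in low degrees due to Gabber \cite{Gab04}, Dao--Li--Miller \cite{DLM10}, and Dao \cite{Dao12}. Madapusi and Mondal \cite{MM25} later reproved its $p$-primary case through $F$-gauges, following an idea of Bhatt and Lurie \cite{BL22}. For other singularities, the closest results known to us are the \'etale case of \eqref{star} cited above, the work of Hartshorne and Ogus \cite{HO74} on factoriality in small embedding codimension, and the Lefschetz theorems for local Picard groups of Koll\'ar \cite{Kol13} and Bhatt--de Jong \cite{BdJ14}. In characteristic $p$, the theorem of Bhatt and de Jong holds only up to $p$-power torsion.

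\subsection{An outline of the proofs}

The essential case is that of $G$ of $p$-power order.
\begin{enumerate}[label=(\arabic*)]
\item Following \cite{CS24}, we use descent and Andr\'e's lemma to replace $R=S/I$ by $B/IB$ with $B$ perfectoid (\S\ref{sec:reduction}). The reduction of $B/IB$ has a perfectoid completion, to which the results of \cite{CS24} apply. What is left to control is the nilradical.
\item A nil ideal of large depth may contribute to flat cohomology in low degrees, but not if it has nilpotent divided powers (\S\ref{sec:pd}).
\item We filter $\sqrt{IB}$ by ideals $\fb_t$ that play the role of integral closures of real powers of $IB$. A perfectoid Rees algebra shows that all the $B/\fb_t$ have large depth and that $\fb_n\subset IB\subset\fb_t$ for $t<1$ (\S\ref{sec:powers}). If $p>n$, then $\fb_{n/p}/IB$ has vanishing $p$-th power, which gives Theorem~\ref{main}~(a). For (b), we replace this ideal by a simplicial one (\S\ref{sec:large}).
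\item For Theorem~\ref{main-koszul}, we write the kernel of Frobenius of a semiperfect ring as the quotient of a divided power algebra by the first Koszul homology (\S\ref{sec:koszul}).
\end{enumerate}

\subsection{Notation and conventions}\label{sec:conv}

Algebras are commutative, and they are unital unless we call them nonunital or nil. Cohomology with coefficients in a group scheme is fppf cohomology. We write $U_R$ for the punctured spectrum of a local ring $R$, write $\nil(A)$ for the nilradical of a ring $A$, and write $\Kos(f;A)$ for the Koszul complex of a sequence $f$ in $A$. The symbol $\cLt$ denotes the derived $p$-adic completion of $\Lt$. An element \emph{has roots} if it has a compatible system of $p$-power roots, which we then fix. The letter $q$ denotes a power of $p$.

In \S\S\ref{sec:nil}--\ref{sec:proofs}, unless we say otherwise, $(S,\fm)$ is a complete regular local ring of residue characteristic $p>0$ and $G$ is a commutative, finite, flat $S$-group of $p$-power order. For a complex of $S$-modules $M$ and an $S$-algebra $A$, we set
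\[
\depth(M):=\inf\{i\mid H^i_\fm(M)\neq0\},\qquad \depth_G(A):=\inf\{i\mid H^i_\fm(A,G)\neq0\},
\]
with $\inf\emptyset=\infty$. Lower bounds for either quantity pass to filtered direct limits. Since $p\in\fm$, derived $p$-adic completion does not change $\depth(M)$. A flat module over a quotient $R$ of $S$ has depth at least $\depth(R)$.

\section{The flat cohomology of nil thickenings}\label{sec:nil}

The effect of a nil ideal on flat cohomology depends only on that ideal as a nonunital algebra. We bound this effect in two situations in which formal groups have a logarithm: in the presence of divided powers (\S\ref{sec:pd}), and in homotopical degrees between $1$ and $p-1$ (\S\ref{sec:simplicial}).

\subsection{Nil algebras and divided powers}\label{sec:pd}\hfill

\para{The complex attached to a nil algebra}
A \emph{nil algebra} is a nonunital $S$-algebra $N$ all of whose elements are nilpotent. For a smooth, affine, commutative $S$-group $H$ of relative dimension $h$, set
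\[
\wh H(N):=\Ker(H(S\oplus N)\to H(S)).
\]
After a choice of coordinates, this is the set $N^h$ with the addition given by the formal group law of $H$. Thus $\wh H$ is exact and commutes with filtered direct limits. For fixed generators $a_j$ of $\fm$, consider the \v{C}ech complex, starting in degree $0$,
\[
C(N,H):=\big[\,\wh H(N)\to\textstyle\prod_j\wh H(N[\tfrac1{a_j}])\to\prod_{j<l}\wh H(N[\tfrac1{a_ja_l}])\to\cdots\big].
\]
Let $0\to G\to H'\to H''\to0$ be the B\'egueri resolution by smooth affine groups \cite[\S1.4]{CS24}, and let $C(N,G)$ be the fiber of $C(N,H')\to C(N,H'')$. We write $\depth_G(N)$ for the infimum of the degrees in which $C(N,G)$ has cohomology. For a simplicial nil algebra, we make the same definitions using total complexes. Short exact sequences of nil algebras give exact triangles, and we use the resulting inequalities for $\depth_G$ freely.

\begin{lem}\label{lem:triangle}
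For a nil ideal $N$ of an $S$-algebra $A$, there is an exact triangle
\[
C(N,G)\to R\Gamma_\fm(A,G)\to R\Gamma_\fm(A/N,G),
\]
so that $\depth_G(A)\ge\min(\depth_G(N),\depth_G(A/N))$.
\end{lem}

\begin{proof}
It suffices to construct the triangle functorially for smooth $H$, and then we may use the common \'etale site of $A$ and $A/N$. On it, $H_A\to H_{A/N}$ is surjective by smoothness, with kernel $A'\mapsto\wh H(NA')$. This kernel is a filtered union of sheaves that have finite filtrations with quasi-coherent quotients, as one sees from the powers of the finitely generated subideals of $N$. So it has no higher cohomology on affines, and $C(N,H)$ computes its cohomology with supports.
\end{proof}

We call divided powers $\gamma$ on the ideal $N\subset S\oplus N$ \emph{locally nilpotent} if for each $x\in N$ we have $\gamma_k(x)=0$ for large $k$. If $N^p=0$, there are canonical such divided powers, given by $\gamma_k(x)=x^k/k!$ for $k<p$ and by $\gamma_k=0$ for $k\ge p$ \cite[\S3.2]{BO78}. The following logarithm is classical, see \cite[Chapter~III]{Mes72}. We recall its construction.

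\begin{lem}\label{lem:pd}
If a nil algebra $N$ has locally nilpotent divided powers, then there is a group isomorphism $\wh H(N)\cong(N^h,+)$ that is functorial for maps respecting divided powers. Consequently,
\[
\depth_G(N)\ge\depth(N).
\]
\end{lem}

\begin{proof}
Let $F(X,Y)$ be the formal group law of $H$ and let $\omega_j$ be the invariant differential that equals $dX_j$ at the origin. It is closed because $H$ is commutative. By the divided power Poincar\'e lemma, $\omega_j=d\lambda_j$ for a unique $\lambda_j=X_j+\cdots$ in the completed divided power polynomial ring over $S$. We have $\lambda(F(X,Y))=\lambda(X)+\lambda(Y)$, since the two sides have the same differential and no constant term. Hence $\lambda$ defines a homomorphism $\wh H(N)\to N^h$.

Given $x_1,\dots,x_l\in N$, let $N_k$ be the $S$-span of the products $\prod_j\gamma_{k_j}(x_j)$ with $\sum_j k_j\ge k$. The $N_k$ vanish for large $k$, are preserved by $\lambda$, and $\lambda$ induces the identity on each $(N_k/N_{k+1})^h$. Thus $\lambda$ is bijective for $N_1$, and hence for $N$. The divided powers extend to localizations of $N$, so $C(N,H)\cong R\Gamma_\fm(N)^h$. We apply this to $H'$ and $H''$.
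\end{proof}

\subsection{A logarithm in low homotopical degrees}\label{sec:simplicial}

In a connected simplicial algebra, $p$-fold products are invisible below homotopical degree $p$. This substitutes for the condition $N^p=0$.

\begin{lem}\label{lem:simplicial}
Let $N$ be a simplicial nonunital $S$-algebra such that $N^k=0$ for some $k$ and $\pi_j(N)=0$ for $j\ge p$. Then
\[
\depth_G(\pi_0(N))\ge\min\big(\depth_G(N),\ \depth(\tau_{\ge1}N)-1\big).
\]
\end{lem}

\begin{proof}
The simplicial ideal $J:=\Ker(N\to\pi_0(N))$ represents $\tau_{\ge1}N$, so it suffices to show that $C(J,H)\simeq R\Gamma_\fm(J)^h$ for smooth $H$. We may assume that $k\ge p$. Choose a weak equivalence $F\to J$ in which each term of $F$ is free among nonunital $S$-algebras with vanishing $k$-th power. The simplicial module $V:=F/F^2$ has free terms and $\pi_0(V)=0$. By d\'ecalage \cite[I.4.3.2.1]{Ill71}, the quotient $F^j/F^{j+1}\cong\Sym^j(V)$, for $j<k$, has no homotopy in degrees $<j$. Therefore $F\to F/F^p$ is bijective on homotopy groups in degrees $<p$.

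The simplicial set underlying $\wh H(F)$ is $F^h$, and likewise for $J$ and $F/F^p$. So the preceding statements about homotopy groups persist after applying $\wh H$. Together with Lemma~\ref{lem:pd} for $F/F^p$, they give
\[
\wh H(J)\simeq\wh H(F)\simeq\tau_{<p}\,\wh H(F/F^p)\cong\tau_{<p}\,(F/F^p)^h\simeq F^h\simeq J^h.
\]
This chain of quasi-isomorphisms is compatible with localization, so it passes to \v{C}ech complexes.
\end{proof}

\section{Perfectoid covers and fractional powers of ideals}\label{sec:perfectoid}

We collect what we need from \cite{CS24} in \S\ref{sec:inputs}, and adapt its descent argument to arbitrary quotients of $S$ in \S\ref{sec:reduction}. In \S\ref{sec:powers}, we construct the filtration on which Theorem~\ref{main} rests.

\subsection{Inputs on perfectoid rings and flat cohomology}\label{sec:inputs}\hfill

\para{Recollections}\label{facts}
We use the following results. All the numbers refer to \cite{CS24}.
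\begin{enumerate}[label=(\roman*)]
\item The functor $R\Gamma_\fm(-,G)$ on $S$-algebras satisfies faithfully flat descent (Theorem~5.5.2).
\item This functor inverts every map that becomes an isomorphism after $-\Lt_SS/\fm$, in particular, every map that is an isomorphism on derived $p$-adic completions (Theorem~5.4.4).
\item Perfectoid rings are reduced and have bounded $p^\infty$-torsion (\S2.1.3). Adjoining variables together with their $p$-power roots and then completing preserves perfectoidness (Proposition~2.1.11).
\item A perfectoid ring $B$ has a faithfully flat algebra whose $p$-adic completion is a perfectoid ring in which all elements of $B$ have roots (Andr\'e's lemma, Theorem~2.3.4).
\item Call a $p$-adically complete valuation ring of dimension $\le1$ with an algebraically closed fraction field a \emph{test ring}. A perfectoid ring $B$ maps to a product $\cV$ of test rings, itself perfectoid, such that $B$ is the equalizer of $\cV\rightrightarrows\cV\,\wh\otimes_B\,\cV$ (Lemmas~2.2.3 and~4.2.6).
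\item The $p$-adic completion of a flat $S$-module is flat (Lemma~6.2.1).
\item For a perfectoid $S$-algebra $B$, we have $\depth_G(B)\ge\depth(B)$.
\end{enumerate}
To see (vii), let $Z$ be the vanishing locus of $\fm B$. By Theorem~6.1.1, the complex $R\Gamma_\fm(B,G)$ is the fiber of an endomorphism of $R\Gamma_Z(\mathbb A_{\inf}(B),M)$ for a finitely presented $\mathbb A_{\inf}(B)$-module $M$ of projective dimension $\le1$. Moreover, $B=\mathbb A_{\inf}(B)/(\xi)$ for a nonzerodivisor $\xi$ that vanishes on $Z$. Hence $H^i_Z(\mathbb A_{\inf}(B))=0$ for $i\le\depth(B)$, and so $H^i_Z(M)=0$ for $i<\depth(B)$.

The next lemma is standard. It is the derived form of \cite[Proposition~2.1.11~(b)]{CS24}.

\begin{lem}\label{lem:tensor}
For maps of perfectoid rings $B_1\leftarrow B_0\to B_2$, the tensor product $B_1\cLt_{B_0}B_2$ is concentrated in degree $0$ and is a perfectoid ring.
\end{lem}

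\begin{proof}
Write $B_j=W(B_j^\flat)/(\xi)$ with $\xi\in W(B_0^\flat)$. By \cite[Lemma~3.16]{BS17}, $D:=B_1^\flat\Lt_{B_0^\flat}B_2^\flat$ is a perfect ring in degree $0$. Its $\xi_0$-power torsion is bounded, where $\xi_0:=\xi\bmod p$, so its $\xi_0$-adic completion $\wh D$ agrees with the derived one. The map from $B_1\Lt_{B_0}B_2$ to the perfectoid ring $W(\wh D)/(\xi)$ is then an isomorphism after derived reduction modulo $p$.
\end{proof}

\para{Monomial modules}\label{monomial}
Let $P:=\bZ[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]$. We regard $\bZ$ as the quotient of $P$ by all the nonconstant monomials. Elements $f_1,\dots,f_n$ with roots in an $S$-algebra $B$ make $B$ a $P$-algebra, and $B\Lt_PP/(x^{1/q})=\Kos(f^{1/q};B)$.

Let $\fq'\subset\fq\subset P$ be monomial ideals such that $\fq'$ contains a power of each $x_j$. By intersecting with the subrings $\bZ[x^{1/q}]$, over which $P$ is free, we see that $\fq/\fq'$ is a filtered direct limit of modules that have finite filtrations with quotients $P/(x^{1/q})$. Thus
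\begin{equation}\label{eq:monomial}
\depth(B\Lt_P\fq/\fq')\ge\depth(B)-n.
\end{equation}
If $B$ is perfectoid, then so is $B\cLt_P\bZ$, by Lemma~\ref{lem:tensor} applied over the completion of $B[x^{1/p^\infty}]$.

\subsection{The reduction to quotients of perfectoid rings}\label{sec:reduction}

The arguments of this section follow the proof of \cite[Theorem~6.2.3]{CS24}. We first remove regular sequences. A sequence is \emph{Koszul regular} if its Koszul complex has no homology in positive degrees.

\begin{lem}\label{lem:roots}
Let $B$ be a flat, perfectoid $S$-algebra, let $I\subset S$ be an ideal, and let $h_1,\dots,h_l\in B$ be elements with roots that form a Koszul regular sequence on $B/IB$. Suppose that $A:=B/(I,h)$ is flat over a quotient $R$ of $S$. The perfectoid ring $B':=B\cLt_P\bZ$ formed using the $h_j$ satisfies
\begin{gather*}
\depth(B')\ge\dim(S)-l,\qquad \depth(B'/IB')\ge\depth(R),\\
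\depth_G(A)\ge\min(\depth(R),\depth_G(B'/IB')).
\end{gather*}
If $\Kos(h;B)$ is quasi-isomorphic to a flat $S$-module in degree $0$, then $B'$ is $S$-flat.
\end{lem}

\begin{proof}
The first inequality is a case of \eqref{eq:monomial}. Ordering the monomials in the $x_j^{1/q}$ by degree gives a finite filtration of $P/(x)$ by ideals. Its quotients are copies of $P/(x^{1/q})$, and all but the top one have zero multiplication. So $\Kos(h;B/IB)$ is an iterated extension of copies of $\Kos(h^{1/q};B/IB)$. The highest nonzero homology of the latter injects into the homology of the former, so $h^{1/q}$ is Koszul regular on $B/IB$.

It follows that $A$ has a similar filtration with quotients $A_q:=B/(I,h^{1/q})$. The lowest nonzero local cohomology of $A_q$ injects into that of $A$, so $\depth(A_q)\ge\depth(R)$. By Lemmas~\ref{lem:triangle} and~\ref{lem:pd} and passage to the limit, $A_\infty:=\varinjlim_q A_q\cong(B/IB)\Lt_P\bZ$ satisfies
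\[
\depth(A_\infty)\ge\depth(R),\qquad\depth_G(A)\ge\min(\depth(R),\depth_G(A_\infty)).
\]
Each $A_q$ embeds into $A$, whose $p^\infty$-torsion is bounded by flatness over $R$. Thus $A_\infty$ has bounded $p^\infty$-torsion, and its derived $p$-adic completion lies in degree $0$. Since $S/I$ is a perfect complex over $S$, this completion is $B'\Lt_SS/I$, so it is $B'/IB'$. Now \S\ref{facts}~(ii) gives the other two inequalities.

Under the final assumption, $\Kos(h;B)\otimes_SM$ has no higher homology for any $S$-module $M$. As above, the same then holds for $h^{1/q}$. So $B\Lt_P\bZ$ is a flat $S$-module, and \S\ref{facts}~(vi) applies.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $R=S/I$ and let $e\le\depth(R)$. Suppose that $\depth_G(B/IB)\ge e$ for every flat, perfectoid $S$-algebra $B$ in which all elements of $S$ have roots. Then $\depth_G(R)\ge e$.
\end{prop}

\begin{proof}
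Call a flat $S$-algebra $T$ \emph{good} if $\depth_G(T/IT)\ge e$. By \S\ref{facts}~(ii) and (vi), $T$ is good if and only if its $p$-adic completion is.

We first show that $B/(h)$ is good if $B$ is a flat, perfectoid $S$-algebra and $\Kos(h;B)$ is a flat $S$-module in degree $0$. Let $B^\bullet$ be the \v{C}ech nerve of a cover as in \S\ref{facts}~(iv). By descent, it suffices to show that each $B^j/(h)$ is good. The completion $\wh{B^j}$ is $S$-flat and, by Lemma~\ref{lem:tensor}, perfectoid. Moreover, $\Kos(h;\wh{B^j})$ is the completion of the flat $S$-module $B^j/(h)$. We may therefore assume that the $h_j$ and all elements of $S$ have roots in $B$. Then the ring $B'$ of Lemma~\ref{lem:roots} is good by hypothesis, and that lemma gives the claim.

We now show that every syntomic $S$-algebra $T$ is good, which includes the desired case $T=S$. Let $i<e$ and assume inductively that $H^j_\fm(T/IT,G)=0$ for all such $T$ and all $j<i$. By descent and a limit argument,
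\begin{equation}\label{eq:inject}
H^i_\fm(T/IT,G)\hookrightarrow H^i_\fm(T'/IT',G)
\end{equation}
whenever $T'$ is a filtered direct limit of faithfully flat, syntomic $T$-algebras.

Suppose that the residue field of $S$ is perfect. By \eqref{eq:inject} for a Zariski cover, we may assume that $T=S[y]/(h)$ for finitely many variables $y$ and a Koszul regular sequence $h$ \cite[00SY, 00SW]{SP}. There is a tower of regular, finite, flat $S$-algebras whose union $S_\infty$ has a perfectoid $p$-adic completion: see \cite[Lemma~3.1.1~(b)]{CS24} in mixed characteristic, and take the perfection otherwise. Flat maps of finite type between regular rings are syntomic, so \eqref{eq:inject} applies to $T':=S_\infty[y^{1/p^\infty}]/(h)$. Let $B$ be the $p$-adic completion of $S_\infty[y^{1/p^\infty}]$. Then $\Kos(h;B)$ is the completion of the flat $S$-algebra $T'$, so $T'$ is good by the first step. This completes the induction when the residue field is perfect.

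In general, \cite[Lemma~3.1.1~(a)]{CS24} gives a filtered direct limit $S'$ of regular, finite, flat $S$-algebras that is a regular local ring with maximal ideal $\fm S'$ and algebraically closed residue field. Its $\fm$-adic completion $\wh{S'}$ inherits the hypothesis of the proposition, so $T\otimes_S\wh{S'}$ is good. By \S\ref{facts}~(ii), so is $T':=T\otimes_SS'$, and \eqref{eq:inject} again completes the induction.
\end{proof}

\subsection{A Brian\c{c}on--Skoda filtration of a perfectoid ring}\label{sec:powers}

Let $B$ be a perfectoid $S$-algebra and let $f_1,\dots,f_n\in B$ have roots. For real $t\ge0$, we define the ideal
\[
\fb_t:=\{b\in B\mid \text{for some $s>t$, we have } |b|\le\max\nolimits_j|f_j|^s\text{ under every map from $B$ to a test ring}\}.
\]
Here $|\cdot|$ is an absolute value that defines the test ring, and the maximum is $0$ if $n=0$. For $s\in\bZ[\frac1p]$, let $P_{\ge s}\subset P$ be the ideal spanned by the monomials of degree $\ge s$.

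Fractional powers of ideals in perfectoid rings were used by Ma and Schwede \cite{MS18}. The containment $\fb_n\subset(f)$ below is a form of the Brian\c{c}on--Skoda theorem, related forms of which, for big Cohen--Macaulay algebras and for perfectoid rings, are in \cite{RVS24} and \cite{MMRS25}. We need it together with the depth estimate (c).

\begin{prop}\label{prop:powers}\hfill
\begin{enumerate}[label=\upshape(\alph*)]
\item The map $\varinjlim_{s>t}(B\cLt_PP_{\ge s})\to B$ identifies its source with $\fb_t$.
\item We have $\fb_t\fb_u\subset\fb_{t+u}$ and $\fb_n\subset(f)$ and $\fb_0=\sqrt{(f)}$. For $t<1$, the ideal $\fb_t$ contains the integral closure of $(f)$.
\item Both $\depth(B/\fb_t)$ and $\depth_G(B/\fb_t)$ are at least $\depth(B)-n$. The derived $p$-adic completion of $B/\fb_0$ is perfectoid.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Consider $P':=\bZ[T^{1/p^\infty},z_1^{1/p^\infty},\dots,z_n^{1/p^\infty}]$ as a $P$-algebra via $x_j^a\mapsto T^az_j^a$, and grade it by $\deg(z_j)=1$ and $\deg(T)=-1$. Its part of degree $s$ is isomorphic to $P_{\ge s}$, and multiplication by $T^a$ becomes the inclusion $P_{\ge s}\subset P_{\ge s-a}$. By Lemma~\ref{lem:tensor}, the completed Rees algebra
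\[
\cR:=B\cLt_PP'
\]
is a perfectoid ring. Each $B_s:=B\cLt_PP_{\ge s}$ is a direct summand of $\cR$, so it lies in degree $0$, and $B_0=B$. Since $\cR$ is reduced, an element killed by $T^s$ is killed by $T^a$ for every $a>0$. Thus the kernel of $T^s\colon B_s\to B$ dies in $B_{s'}$ for every $s'<s$, and the map in (a) is injective.

Let $b\in T^sB_s$ with $s>t$. Any map from $B$ to a test ring extends to $\cR$: choose $j$ with $|f_j|$ maximal and send $T^a\mapsto f_j^a$ and $z_l^a\mapsto f_l^a/f_j^a$, or send all these to $0$ if every $f_l$ maps to $0$. Hence $|b|\le\max_j|f_j|^s$, and $b\in\fb_t$.

Conversely, let $b\in\fb_t$ and choose $s>s'>t$ in $\bZ[\frac1p]$ with $s$ as in the definition of $\fb_t$. Let $\cR\to\cV$ be as in \S\ref{facts}~(v). In each factor of $\cV$ we have $|f_j|\le|T|$, so $b=T^sv$ for some $v\in\cV$. The difference of the two images of $v$ in the reduced ring $\cV\,\wh\otimes_\cR\,\cV$ is killed by $T^s$, hence by $T^{s-s'}$. Therefore $T^{s-s'}v\in\cR$, so $b\in T^{s'}\cR$. Projecting to degree $0$ gives $b\in T^{s'}B_{s'}$.

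(b) The first and the last claims follow from the definition, as does the fact that $\fb_0=\bigcup_{t>0}\fb_t$ is a radical ideal. A monomial of degree $>n$ is divisible by some $x_j$, so for $s>n$ the map $B_s\to B$ factors through $B\cLt_P(x)$. The $P$-module $(x)$ has a finite resolution by finite free modules, so this last completion is superfluous and the image lies in $(f)$. By (a), $\fb_n\subset(f)$, and then $\fb_0=\sqrt{(f)}$.

(c) The bound on $\depth(B/\fb_t)$ follows from (a) and \eqref{eq:monomial}. By (a), the derived $p$-adic completion of $B/\fb_0$ is the perfectoid ring $B\cLt_P\bZ$, so \S\ref{facts}~(ii) and (vii) give the bound on $\depth_G(B/\fb_0)$. For $t>0$, the nil algebra $\fb_0/\fb_t$ is the union of the $\fb_{t/2^j}/\fb_t$. Each $\fb_{u/2}/\fb_u$ has zero multiplication and depth at least $\depth(B)-n$, so Lemmas~\ref{lem:triangle} and~\ref{lem:pd} conclude the proof.
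\end{proof}

\section{Proofs of the vanishing theorems}\label{sec:proofs}

We now combine the preceding sections. We prove Theorem~\ref{main} in \S\ref{sec:large} and Theorem~\ref{main-koszul} in \S\ref{sec:koszul}.

\subsection{Purity when the residue characteristic is not small}\label{sec:large}

We start by justifying the assumption that the coefficients are defined over $S$.

\begin{lem}\label{lem:coefficients}
Let $R$ be a Noetherian local ring whose completion is a quotient of $S$. Suppose that $\depth_G(\wh R)\ge e$ for every $S$-group $G$ as in \S\ref{sec:conv}. Then $H^i_\fm(R,G)=0$ for $i<e$ and every commutative, finite, flat $R$-group $G$ of $p$-power order.
\end{lem}

\begin{proof}
By \cite[Corollary~5.4.5]{CS24}, we may assume that $R$ is complete. By Raynaud's theorem \cite[th\'eor\`eme~3.1.1]{BBM82}, there is an exact sequence $0\to G\to G'\to G''\to0$ of finite, flat $R$-groups in which $G'$ is a truncated $p$-divisible group. Deformations of such groups are unobstructed \cite[th\'eor\`eme~4.4]{Ill85}, so $G'$ lifts along the surjection $S\to R$ of complete local rings. For $i<e$, the group $H^i_\fm(R,G)$ is thus a quotient of $H^{i-1}_\fm(R,G'')$. We conclude by induction on $i$, for all $G$ at once.
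\end{proof}

\begin{thm}\label{thm:spread}
Let $(R,\fm)$ be a Noetherian local ring of residue characteristic $p\ge0$. Write $\wh R\cong S/(I,g_1,\dots,g_c)$, where $S$ is complete regular local, $g_1,\dots,g_c$ is $S/I$-regular, and $I$ is integral over a subideal $(f_1,\dots,f_n)$. If $p=0$ or $p>n$, then, for every commutative, finite, flat $R$-group $G$,
\[
H^i_\fm(R,G)=0\quad\text{for}\quad i<e:=\min(\depth(R),\ \dim(S)-n-c).
\]
\end{thm}

\begin{proof}
We may assume that $R$ is complete and treat the primary factors of $G$ separately. If the order of $G$ is invertible, then $G$ is \'etale. It then lifts, without change in cohomology, to the nilpotent thickening $S/(f,g)$ of $R$. This ring has virtual dimension at least $\dim(S)-n-c$, so \cite[Theorem~3.2.4]{CS24} applies.

It remains to treat $p>0$ and $G$ of $p$-power order. By Lemma~\ref{lem:coefficients} and Proposition~\ref{prop:reduction}, we need to show that $\depth_G(B/(I,g))\ge e$ for $G$ defined over $S$ and $B$ as in that proposition. Lemma~\ref{lem:roots}, applied with $h=g$, reduces this to $\depth_G(B'/IB')\ge e$, where $B'$ is a perfectoid $B$-algebra with
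\[
\depth(B')\ge\dim(S)-c\qquad\text{and}\qquad\depth(B'/IB')\ge e.
\]
Form the ideals $\fb_t\subset B'$ using $f_1,\dots,f_n$, and set $t:=n/p<1$. By Proposition~\ref{prop:powers},
\[
\fb_t^p\subset\fb_n\subset IB'\subset\fb_t,\qquad\depth(B'/\fb_t)\ge e,\qquad\depth_G(B'/\fb_t)\ge e.
\]
Thus $\fb_t/IB'$ has vanishing $p$-th power and depth at least $e$. Lemmas~\ref{lem:pd} and~\ref{lem:triangle} finish the proof.
\end{proof}

This implies Theorem~\ref{main}~(a). Indeed, we may assume there that the $f_j$ minimally generate $I=(f)$. The tensor product of $\Kos(g;S)$ with a minimal free resolution of $S/I$ is a minimal free resolution of $\wh R$, so $\vdim(R)=\dim(S)-n-c$.

\begin{thm}\label{thm:defect}
Let $(R,\fm)$ be a Noetherian local ring of residue characteristic $p>\dim(R)-\vdim(R)$. For every commutative, finite, flat $R$-group $G$,
\[
H^i_\fm(R,G)=0\quad\text{for}\quad i<e:=\min(\depth(R),\vdim(R)-1).
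\]
\end{thm}

\begin{proof}
Write $\wh R=S/(f_1,\dots,f_n)$ with $v:=\vdim(R)=\dim(S)-n$. As in the previous proof, we need to show that $\depth_G(B/(f))\ge e$ for $G$ as in \S\ref{sec:conv} and $B$ as in Proposition~\ref{prop:reduction}. Since $\depth_G(B/\fb_{1/2})\ge v$, it suffices to show that $\depth_G(\fb_{1/2}/(f))\ge e$.

Choose a simplicial resolution $B_\bullet\to B$ by polynomial algebras over $S\otimes_\bZ P$. For a quotient $\fq/\fq'$ of monomial ideals, $B_\bullet\otimes_P\fq/\fq'$ has $S$-free terms and represents $B\Lt_P\fq/\fq'$. Its termwise $p$-adic completion therefore represents $B\cLt_P\fq/\fq'$, and this construction preserves short exact sequences of such quotients. For $u>0$, consider the simplicial nonunital $S$-algebra
\[
N(u):=\varinjlim_{s>u}\big(B_\bullet\otimes_P(P_{\ge s}+(x))/(x)\big)^{\wedge}.
\]
The $N(u)$ decrease with $u$, satisfy $N(u)N(u')\subset N(u+u')$, and vanish for $u\ge n$. Each $N(u)/N(2u)$ has zero multiplication and, by \eqref{eq:monomial}, depth at least $v$. Hence $N:=N(\frac12)$ is nilpotent and $\depth_G(N)\ge v$.

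By Proposition~\ref{prop:powers}~(a), $N$ is the fiber of $\Kos(f;B)\to B/\fb_{1/2}$. Thus $\pi_0(N)$ is the ideal $\fb_{1/2}/(f)$ of $B/(f)$, and $\tau_{\ge1}N\simeq\tau_{\ge1}\Kos(f;B)$. The latter is the fiber of $\Kos(f;B)\to B/(f)$, so its depth is at least $\min(v,\depth(R)+1)$. Finally, $B$ is $S$-flat, and by the depth sensitivity of the Koszul complex, $\Kos(f;S)$ has no homology in degrees above
\[
n-\operatorname{ht}(f)=\dim(R)-\vdim(R)<p.
\]
Lemma~\ref{lem:simplicial} now gives $\depth_G(\pi_0(N))\ge e$.
\end{proof}

\subsection{Purity in terms of the first Koszul homology}\label{sec:koszul}

An ideal killed by Frobenius need not have divided powers, as an example of Koblitz shows \cite[\S3.2]{BO78}. The kernel of Frobenius of a semiperfect ring, however, acquires them after an extension by Koszul homology.

\begin{prop}\label{prop:semiperfect}
Let $A$ be an $S$-algebra that, as a ring, is $D/(f_1,\dots,f_n)$ for a perfect $\bF_p$-algebra $D$. Then $\depth(A_{\mathrm{red}})\ge\depth(A)$ and
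\[
\depth_G(\nil(A))\ge e:=\min\big(\depth(A),\ \depth(H_1(\Kos(f;D)))-1\big).
\]
\end{prop}

\begin{proof}
The depth of an $A$-module may be computed using lifts to $D$ of generators of $\fm A$. Frobenius is an automorphism of $D$ that preserves the radical of the ideal of these lifts. Hence the depths of $D/(f^{1/q})$ and of $H_1(\Kos(f^{1/q};D))$ do not depend on $q$. Since $A_{\mathrm{red}}=\varinjlim_q D/(f^{1/q})$, the first claim follows. For the second, fix $q\ge p$ and set $y_j:=f_j^{1/q}$. It suffices to show that $\depth_G((y)/(y^p))\ge e$, and we know that $\depth((y)/(y^p))\ge e$.

Make $D$ an algebra over $\bF_p[Y]=\bF_p[Y_1,\dots,Y_n]$ via $Y_j\mapsto y_j$, and consider the nonunital $D$-algebras
\[
M:=D\otimes_{\bF_p[Y]}(Y)\qquad\text{and}\qquad N:=D\otimes_{\bF_p[Y]}\big((Y)/(Y_1^p,\dots,Y_n^p)\big).
\]
The algebra $N$ is killed by the $y_j^p$, so it is an $A$-algebra, and hence an $S$-algebra. As a module, $M$ is the cokernel of the Koszul differential $\bigwedge^2D^n\to D^n$. So the kernel of the natural surjection $\delta\colon M\to(y)$ is $K:=H_1(\Kos(y;D))$. The product in $M$ is $mm'=\delta(m)m'$.

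Since $D$ is perfect, the kernel of $M\to N$ consists of the $p$-th powers. If $m^p\in K$, then $\delta(m)=0$ because $D$ is reduced, and so $m^p=\delta(m)^{p-1}m=0$. We obtain an exact sequence of nil algebras
\[
0\to K\to N\to(y)/(y^p)\to0,\qquad K^2=0,\qquad\depth(K)\ge e+1,\qquad\depth(N)\ge e.
\]

The ideal $(Y)\subset D[Y]/(Y_1^p,\dots,Y_n^p)$ has divided powers with $\gamma_k(Y_j)=0$ for $k\ge p$, and they are locally nilpotent for degree reasons. The algebra $N$ is the quotient of this ideal by its product with $(Y_1-y_1,\dots,Y_n-y_n)$. Such a product is stable under divided powers, because $\gamma_k(ab)=a^k\gamma_k(b)$. So $N$ has locally nilpotent divided powers. Lemma~\ref{lem:pd} gives $\depth_G(N)\ge e$ and $\depth_G(K)\ge e+1$, and the claim follows.
\end{proof}

\begin{thm}\label{thm:koszul}
In the setting of Theorem~\ref{main-koszul}, we have $H^i_\fm(R,G)=0$ for
\[
i<e:=\min(\vdim(R),\depth(R/pR),\depth(H_1)-1),
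\]
and the term $\vdim(R)$ may be omitted if $pS=0$ and $G$ is of $p$-power order.
\end{thm}

\begin{proof}
The prime to $p$ factor of $G$ is covered by \cite[Theorem~3.2.4]{CS24}. By Lemma~\ref{lem:coefficients} and Proposition~\ref{prop:reduction}, it remains to bound $\depth_G(A)$ for $A:=B/(f)$, with $G$ as in \S\ref{sec:conv} and $B$ as in that proposition. If $pS=0$, then $B$ and $A_{\mathrm{red}}$ are perfect. In this case, Proposition~\ref{prop:semiperfect}, \S\ref{facts}~(vii), and Lemma~\ref{lem:triangle} give the bound without the term $\vdim(R)$.

Now let $R$ be $p$-torsion free. Then so are $B$, $A$, and $C:=A_{\mathrm{red}}=B/\fb_0$. By Proposition~\ref{prop:powers}, both $\depth(C)$ and $\depth_G(C)$ are at least $\vdim(R)\ge e$. So $\fc:=\nil(A)$ has depth at least $e$, and we need to show that $\depth_G(\fc)\ge e$. The ideal $p\fc$ is isomorphic to $\fc$ as a module and has the locally nilpotent divided powers $\gamma_k(px)=\frac{p^k}{k!}x^k$. Hence $\depth_G(p\fc)\ge e$. For the quotient, the torsion freeness of $C$ gives an exact sequence
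\[
0\to\fc/p\fc\to\nil(A/pA)\to\nil(C/pC)\to0.
\]

By \cite[\S2.1.2]{CS24}, some unit multiple $\pi\in B$ of $p$ has roots, the resulting element $\pi^\flat$ of the tilt is a nonzerodivisor, and $B/pB\cong B^\flat/(\pi^\flat)$. Thus $A/pA\cong B^\flat/(\pi^\flat,f^\flat)$ and
\[
H_1(\Kos(\pi^\flat,f^\flat;B^\flat))\cong H_1(\Kos(f;B/pB))\cong H_1\otimes_SB.
\]
Proposition~\ref{prop:semiperfect} gives $\depth_G(\nil(A/pA))\ge e$.

The completion of $C$ is perfectoid, so $\nil(C/pC)$ is the union of the ideals $\pi^{1/q}C/\pi C$ \cite[\S2.1.3]{CS24}. Each of them has a finite filtration whose quotients have zero multiplication and are isomorphic to $C/\pi^{1/q}C$, a module of depth at least $e-1$. Hence $\depth_G(\nil(C/pC))\ge e-1$. The exact sequence now gives $\depth_G(\fc/p\fc)\ge e$, and so $\depth_G(\fc)\ge e$.
\end{proof}

\section{The failure of purity in small characteristic}

We prove Theorem~\ref{main-example}, independently of the preceding sections. In \S\ref{sec:core}, we build a sheaf of nilpotent algebras $\cN$ on a projective space such that $\cN$ has no cohomology in low degrees but $1+\cN$ does. In \S\ref{sec:amplify}, we embed it into an algebra in which it annihilates a module with more generators than relations. Symmetric algebras of such modules raise the virtual dimension and preserve the resulting line bundle.

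\subsection{An acyclic nilpotent algebra with a multiplicative cocycle}\label{sec:core}\hfill

\para{The construction}
Fix a prime $p$ and an integer $d\ge3$. Set $X:=\bP^d_{\bF_p}$ and
\[
V:=H^0(X,\cO(1)),\qquad W:=\textstyle\bigwedge^2V,\qquad\cV:=V\otimes\cO(-1),\qquad\cW:=W\otimes\cO(-2).
\]
The Koszul complex gives an exact sequence $0\to\Omega^2\to\cW\xrightarrow{\delta}\cV\to\cO\to0$ with $\delta(\cW)=\Omega^1$. Use $\delta$ and the identity of $\cV$ to make $\cT:=\Sym(\cV)$ an algebra over $\cE:=\Sym(\cV\oplus\cW)$, and write $\cT/(\Omega^1)=\cO[s]$. Consider the graded nonunital algebra
\[
\cM:=(\cW\cE)\otimes_\cE\cT=\Coker\big(\textstyle\bigwedge^2\cW\otimes\cT\to\cW\otimes\cT\big),\qquad\cM_1=\cW.
\]
Its product is $mm'=\delta(m)m'$, where $\delta\colon\cM\to\cT$ is the induced map. By locally splitting $\cW\cong\Omega^1\oplus\Omega^2$, we get an exact sequence of $\cT$-modules
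\[
0\to\Omega^2\otimes\cO[s]\to\cM\xrightarrow{\delta}\cT\to\cO[s]\to0.
\]
Set $\theta:=1-s+\dots+(-s)^{p-1}$. Let $\cN$ be the quotient of $\cM/\cM_{>p}$ by the sum of $\Omega^2\cdot\theta$ and the $\cO$-span of the $p$-th powers of local sections of $\cW$. Both summands annihilate $\cM/\cM_{>p}$, so $\cN$ is a nilpotent nonunital $\cO$-algebra.

On the standard cover $\{X_i\}$ of $X$, choose lifts $s_i\in\cV(X_i)$ of $s$ and sections $u_{ij}\in\cW(X_i\cap X_j)$, for $i<j$, with $\delta(u_{ij})=s_j-s_i$. The cocycles $\delta(u_{ij})$ and $\kappa_{ijl}:=u_{ij}+u_{jl}-u_{il}$ represent generators of $H^1(X,\Omega^1)$ and $H^2(X,\Omega^2)$.

\begin{lem}\label{lem:core}
The sheaf $\cN$ is a vector bundle with $H^i(X,\cN)=0$ for $i<d$, and the sections
\[
g_{ij}:=1+(1+s_i)^{-1}u_{ij}
\]
define a $1$-cocycle with values in $1+\cN$.
\end{lem}

\begin{proof}
The $p$-th powers of sections of $\Omega^2$ vanish in $\cM$. So $\delta$ identifies the span of the $p$-th powers in $\cM_p$ with $\Ker(\cV^{[p]}\to\cO s^p)$, where $\cV^{[p]}\subset\cT_p$ is spanned by the $p$-th powers. We obtain an exact sequence
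\[
0\to\Omega^2\otimes\Theta\to\cN\to\cT_1\oplus\dots\oplus\cT_{p-1}\oplus\cT_p/\cV^{[p]}\to\cO\otimes\Theta'\to0,
\]
where $\Theta:=(\bF_p[s]/(s^p))/\bF_p\theta$ and $\Theta'$ has the basis $s,\dots,s^{p-1}$. Hence $\cN$ is a vector bundle.

The third term is a sum of negative line bundles, so it has no cohomology in degrees $<d$. The sheaves $\cO$ and $\Omega^2$ have cohomology only in degrees $0$ and $2$, respectively. It therefore suffices to show that the double connecting map $\Theta'\to H^2(X,\Omega^2)\otimes\Theta$ is bijective.

For $F\in\Theta'$, write $F[\cdot,\cdot]$ and $F[\cdot,\cdot,\cdot]$ for its divided differences. Then $F(s_j)-F(s_i)$ lifts to the section $F[s_i,s_j]u_{ij}$ of $\cM$. The coboundary of this cochain is
\[
F[s_i,s_l]\,\kappa_{ijl}+F[s_i,s_j,s_l]\big(\delta(u_{ij})u_{jl}-\delta(u_{jl})u_{ij}\big)=F'(s)\,\kappa_{ijl}.
\]
So the map is $F\mapsto F'$, and it is bijective because $1,s,\dots,s^{p-2}$ is a basis of $\Theta$.

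The $g_{ij}$ are formed in the $\cT$-module $\cM/\cM_{>p}$, on which $1+s_i$ acts invertibly. Multiplication by $g_{ij}$ acts there as $(1+s_j)/(1+s_i)$. Hence
\[
g_{ij}g_{jl}=1+(1+s_i)^{-1}(u_{ij}+u_{jl})=g_{il}+\theta\kappa_{ijl},
\]
and the last term vanishes in $\cN$.
\end{proof}

\subsection{Raising the virtual dimension}\label{sec:amplify}

Over a nonzero ring, the identity matrix of size $r+1$ does not factor through a free module of rank $r$. For large $r$, though, this cannot be detected in low degrees. The idea of exploiting this is borrowed from degree lower bounds for algebraic proofs of the pigeonhole principle \cite{Raz98}.

\para{An auxiliary algebra}\label{aux}
We give $E:=\Sym(V\oplus W)$ two gradings: $V$ and $W$ both have \emph{degree} $2$, and they have \emph{weights} $1$ and $2$. Set $r:=4p^2$, and let $\phi$ be an $(r+1)\times r$ matrix of variables of degree $1$ and weight $0$.

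We define recursively a set $\Sigma$ of monomials and, for each $v\in\Sigma$, an $r\times(r+1)$ matrix $\psi_v$ of new variables that have degree $\deg(v)-1$ and the same weight as $v$. The set $\Sigma$ consists of a basis of $W$ and of all products $\sigma x$ of degree $\le2p$, where $\sigma$ is in a fixed basis of $V$ and $x$ is an entry of $\phi$ or of some $\psi_v$. The degrees of the new variables increase at each step, so $\Sigma$ is finite. Set
\[
C:=E[\phi,\psi]/(\phi\psi_v-v\cdot\mathrm{Id}_{r+1})_{v\in\Sigma},\qquad\Lambda:=C/(V,W)=\bF_p[\phi,\psi]/(\phi\psi_v)_{v\in\Sigma}.
\]
We lift a monomial basis of $\Lambda$ to $C$ to obtain an $E$-linear surjection $E\otimes\Lambda\to C$.

\begin{lem}\label{lem:free}
The map $E\otimes\Lambda\to C$ is bijective in degrees $\le2p$.
\end{lem}

\begin{proof}
By the graded Nakayama lemma, we need $\Tor_1^E(C,\bF_p)$ to vanish in degrees $\le2p$. This group is a quotient of the first Koszul homology of the entries of the $\phi\psi_v$ on $\bF_p[\phi,\psi]$. That Koszul complex is multigraded by the rows of $\phi$ and the columns of $\psi:=(\psi_v)_{v\in\Sigma}$. A multidegree that occurs in degree $\le2p$ involves at most $2p$ rows and at most $2p$ columns, and discarding the other rows and columns does not change the complex in that multidegree.

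So it suffices to show that any $r$ or fewer of the entries $\sum_j\phi_{aj}\psi_{jb}$ form a regular sequence. Assign a different index $j(a,b)$ to each of them, and set to zero all the variables other than the $\phi_{a,j(a,b)}$ and the $\psi_{j(a,b),b}$. The entries become monomials in disjoint sets of variables, so they become a regular sequence. Since all these elements are homogeneous, the entries were a regular sequence already.
\end{proof}

\para{The sheaf of algebras $\cQ$}
From now on, we replace $C$ and $\Lambda$ by their quotients by the parts of degree $>2p$, and we discard these parts in all formulas. Let $\fM\subset C$ be the ideal generated by the entries of $\phi$ and $\psi$. Since $C/\fM=\Sym(V)$, Lemma~\ref{lem:free} gives
\[
\fM=WE\oplus(E\otimes\Lambda_+),
\]
where $\Lambda_+$ is the part of positive degree. The subring $Q:=\bF_p\oplus\fM$ of $C$ surjects onto $\Lambda$, with kernel $\fa=WC+V\fM$. Each $a\in\fa$ has the form $\sum_{v\in\Sigma}c_vv$ with $c_v\in C$. The matrix $\psi_a:=\sum_vc_v\psi_v$ has entries in $Q$ and satisfies
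\begin{equation}\label{eq:factor}
a\cdot\mathrm{Id}_{r+1}=\phi\psi_a.
\end{equation}
If $a$ is homogeneous for the weight, we may choose $\psi_a$ of the same weight.

For a vector space $L=\bigoplus_jL^{(j)}$ graded by weight, set $\ul L:=\bigoplus_jL^{(j)}\otimes\cO(-j)$. Then $\ul\fM$ is a nonunital $\cE$-algebra, and
\[
\ul\fM\otimes_\cE\cT=\cM/\cM_{>p}\oplus(\cT\otimes\ul\Lambda_+).
\]
A section $m$ of the first summand multiplies this algebra as the scalar $\delta(m)\in\cT$. Hence the kernel of $\cM/\cM_{>p}\to\cN$ annihilates it. Dividing by this kernel and adjoining a unit, we obtain surjections of $\cO$-algebras
\[
\ul Q\twoheadrightarrow\cQ:=\cO\oplus\cN\oplus(\cT\otimes\ul\Lambda_+)\twoheadrightarrow\ul\Lambda.
\]
The second is split as a map of modules. Its kernel $\cK=\cN\oplus(\cT_+\otimes\ul\Lambda_+)$ is the image of $\ul\fa$. By Lemma~\ref{lem:core}, $\cK$ is a vector bundle with $H^i(X,\cK)=0$ for $i<d$, and $(g_{ij})$ is a cocycle with values in $1+\cK$.

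\begin{thm}\label{thm:example}
For every prime $p$ and integer $e$, there is a local $\bF_p$-algebra $(R,\fm)$, essentially of finite type, with $\depth(R)\ge e$ and $\vdim(R)\ge e$ such that $\Pic(U_R)$ has an element of order $p$. In particular, $H^2_\fm(R,\mu_p)\neq0$.
\end{thm}

\begin{proof}
Take $d\ge\max(e,3)$. For $k>0$, set $\Gamma_*(-):=\bigoplus_{j\in\bZ}H^0(X,(-)(jk))$ and $A:=\Gamma_*(\cO)$. By Serre's vanishing and duality, and because $H^i(X,\cK)=0$ for $i<d$, we may fix $k$ so large that
\[
H^i(X,\cK(jk))=0\ \text{ for }0<i<d\text{ and }j\in\bZ,\qquad\text{and}\qquad\Gamma_*(\ul\fa)\twoheadrightarrow K:=\Gamma_*(\cK).
\]
The local cohomology $H^i_{A_+}$ then vanishes for $i\le d$ on $K$, as it does on each $\Gamma_*(\cO(-j))$.

The finite $A$-algebra $R_1:=\Gamma_*(\cQ)$ is a nilpotent thickening of $A$. It contains the entries of $\phi$, and $R_1/K=\Gamma_*(\ul\Lambda)$. For row vectors $z^{(1)},\dots,z^{(m)}$, each consisting of $r+1$ variables, set
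\[
R_2:=R_1[z^{(1)},\dots,z^{(m)}]/(z^{(1)}\phi,\dots,z^{(m)}\phi).
\]
Let $R$ be the localization of $R_2$ at the unique maximal ideal that contains $A_+$ and the variables $z$. Its quotient $R/(z)$ is the localization of $R_1$ at the vertex, so it does not depend on $m$. We have adjoined $m(r+1)$ variables and $mr$ equations. Hence $\vdim(R)\ge\vdim(R/(z))+m$, which is at least $e$ for large $m$.

By \eqref{eq:factor} and the surjectivity of $\Gamma_*(\ul\fa)\to K$, every element of $K$ kills the variables $z$ in $R_2$. So $K$ is an ideal of $R_2$, with quotient
\[
R_2/K=\Gamma_*(\ul\Lambda)[z]/(z\phi)\cong\textstyle\bigoplus_j\Gamma_*(\cO(-j))\otimes_{\bF_p}\big(\Lambda[z]/(z\phi)\big)^{(j)},
\]
where the $z$ have weight $0$. Thus $H^i_{A_+}(R_2)=0$ for $i\le d$, and $\depth(R)\ge d+1>e$.

Let $U$ be the punctured spectrum of the local ring of $A$ at its vertex. It maps to $X$, and we identify it topologically with the closed subset $U_{R/(z)}\subset U_R$. The ideal sheaf $\widetilde K\subset\cO_{U_R}$ is supported on $U$, where it is the pullback of $\cK$. Hence $(g_{ij})$ defines a class in $H^1(U_R,1+\widetilde K)$, and so a line bundle $\mathcal L$ on $U_R$. Since $K$ is nilpotent, the order of $\mathcal L$ is a power of $p$.

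To see that $\mathcal L$ is nontrivial, let $\overline\cQ$ be the quotient of $\cQ$ by the image of the part of $\ul Q$ of degree $>2$. It is a square-zero extension
\[
0\to\cW/\Omega^2=\Omega^1\to\overline\cQ\to\ul{\Lambda/\Lambda_{>2}}\to0
\]
that is split as an extension of modules. Its pullback to $U$ is the structure sheaf of a closed subscheme $\overline U\subset U_R$. The splitting shows that global units over $U$ lift along this extension. Therefore the cohomology $\bigoplus_jH^1(X,\Omega^1(jk))$ of the pullback of $\Omega^1$ to $U$ injects into $\Pic(\overline U)$. The class of $\mathcal L|_{\overline U}$ is the image of the nonzero class of $(\delta(u_{ij}))$, so $\mathcal L$ is nontrivial.

Some power of $\mathcal L$ thus has order $p$. It lifts to a class in $H^1(U_R,\mu_p)$, which cannot extend to $R$ because $\Pic(R)=0$. So $H^2_\fm(R,\mu_p)\ne0$.
\end{proof}

\section{Consequences for linkage classes and for Picard and Brauer groups}

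We end with a class of rings for which Theorem~\ref{main-koszul} gives \eqref{star}, and with the meaning of our results in low degrees.

\subsection{Rings with Cohen--Macaulay Koszul homology}

By a theorem of Huneke \cite{Hun82}, the Koszul homology of an ideal of $S$ in the linkage class of a complete intersection is Cohen--Macaulay. The following corollary applies to all such ideals.

\begin{cor}\label{cor:licci}
In the setting of Theorem~\ref{main-koszul}, suppose that $R$ is Cohen--Macaulay and that $H_1(\Kos(f;S))$ is zero or a maximal Cohen--Macaulay $\wh R$-module. Then
\[
H^i_\fm(R,G)=0\quad\text{for}\quad i<\vdim(R),
\]
except possibly when $R$ is $p$-torsion free, $\vdim(R)=\dim(R)-1$, and $i=\dim(R)-2$.
\end{cor}

\begin{proof}
By Theorem~\ref{main}~(a), we may assume that $R$ is not a complete intersection, so that $\vdim(R)\le\dim(R)-1$. If $pS=0$, then $\depth(H_1)=\dim(R)$. Otherwise, $H_1$ is the quotient of $H_1(\Kos(f;S))$ by the nonzerodivisor $p$, so its depth is $\dim(R)-1$. In both cases we apply Theorem~\ref{thm:koszul}.
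\end{proof}

\begin{rem}\label{rem:sharp}
Let $R$ be the completed cone over the Segre variety $\bP^1\times\bP^2\subset\bP^5$ over an algebraically closed field of characteristic $p$. It is Cohen--Macaulay of dimension $4$ and is cut out by $3$ equations, and $H_1$ is its canonical module. Theorem~\ref{main-koszul}, as well as Theorem~\ref{main}~(a) if $p>3$, gives vanishing for $i<3$. On the other hand, $\Pic(U_R)\cong\bZ$, so $H^3_\fm(R,\mu_p)\cong H^2(U_R,\mu_p)$ contains $\bZ/p\bZ$.
\end{rem}

\subsection{Line bundles and Brauer classes on the punctured spectrum}

For complete intersections, the following statements were conjectured by Gabber \cite{Gab04} and proved in \cite{CS24}.

\begin{cor}
Let $R$ be a Noetherian local ring, and suppose that Theorem~\ref{main}, Theorem~\ref{main-koszul}, or Theorem~\ref{thm:spread} gives $H^i_\fm(R,G)=0$ for all $i<e$ and all $G$.
\begin{enumerate}[label=\upshape(\alph*)]
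\item If $e\ge3$, then $\Pic(U_R)$ is torsion free.
\item If $e\ge4$, then $H^2(R,\bG_m)_{\mathrm{tors}}\to H^2(U_R,\bG_m)_{\mathrm{tors}}$ is surjective.
\end{enumerate}
\end{cor}

\begin{proof}
By the Kummer sequence, a class in $H^j(U_R,\bG_m)$ that is killed by $l>0$ comes from $H^j(U_R,\mu_l)$. If $j+1<e$, then $H^j(R,\mu_l)\to H^j(U_R,\mu_l)$ is surjective. Take $j=1$ and use $\Pic(R)=0$ for (a), and take $j=2$ for (b).
\end{proof}

\end{document}
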